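# $L^2$ extension of holomorphic sections under a single curvature inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demailly's extension theorem for non reduced subvarieties requires $\mathrm i\Theta_{E,h}+\alpha\,\mathrm i\partial\bar\partial\psi$ to be semipositive for all $\alpha$ in an interval $[m_p,m_p+\delta]$ that starts at a jumping number of $\psi$. We prove that on a weakly pseudoconvex Kähler manifold the single value $\alpha=m_p+\delta$ is enough, provided it lies below the next candidate jumping number. The extension satisfies a sharp bound for the finite part of its $L^2$ norm against a non integrable weight. On compact manifolds and for small $\delta$, one inequality also gives extension for line bundles with arbitrary singular metrics.

**MSC Classification 2020.** 32D15, 32J25, 32W05

## 1. Introduction

Several classical results of function theory, beginning with Gronwall's area theorem, say that a divergent $L^2$ integral has a definite sign once its leading term is subtracted. We prove an inequality of this kind in several variables and use it to extend holomorphic sections.

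The setting is that of the Ohsawa–Takegoshi theorem [OT87], as developed in [Man93], [Ber96], [Ohs01], [MV07]. A subvariety of $X$ is described by the poles of a quasi-psh function $\psi$, and one wants to extend sections of $K_X\otimes E$ from it. Demailly [Dem16] treats the possibly non reduced subvariety defined by the multiplier ideal $\mathcal I(m_p\psi)$, where $m_p$ is a jumping number. His hypothesis is
$$\mathrm i\Theta_{E,h}+\alpha\,\mathrm i\partial\bar\partial\psi\otimes\mathrm{Id}_E\ \ge_{\rm Nak}0\quad\text{for all }\alpha\in[m_p,m_p+\delta],\tag{1.1}$$
and he suggests that it is probably optimal. It amounts to two inequalities, one at each end of the interval.

The theorem has since been improved in several ways. Zhou and Zhu [ZZ20, ZZ22] obtained the optimal constants, following Błocki [Blo13] and Guan–Zhou [GZ15a]. Cohomology classes and arbitrary singularities are treated in [CDM17] and [ZZ22]. These versions all keep both inequalities. See also [QZZ26] for optimal estimates for cohomology classes.

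Our purpose is to remove the inequality at $\alpha=m_p$. Here is the simplest case. Let $Y=\{s=0\}$ be a compact smooth hypersurface in a weakly pseudoconvex Kähler manifold. Assume only that $\mathrm i\Theta_{E,h}\ge_{\rm Nak}(1+\delta)\,\mathrm i\Theta_{\mathcal O(Y)}\otimes\mathrm{Id}_E$ for one $\delta\in\,]0,1[$. Then every section $f$ of $K_X\otimes E$ on $Y$ has an extension $F$ with
$$\lim_{r\to0}\Big(\int_{\{|s|>r\}}\frac{|F|^2}{|s|^{2+2\delta}}-\frac{2\pi}{\delta\,r^{2\delta}}\int_Y\Big|\frac f{ds}\Big|^2\Big)\le0 .$$
Equality can occur, and extension can fail for $\delta=0$ and for every $\delta>1$. For a line bundle on a projective manifold, with semiampleness in place of semipositivity, the existence of $F$ follows from the injectivity theorem of Esnault and Viehweg [EV92, §5]; see also [Amb14]. That argument uses compactness and gives no estimate.

The proof does not cut off a smooth extension of $f$. It takes $f$ as the boundary value of an $(n-1,0)$-form $\beta$ and corrects a derivative of $\beta$. The underlying identity is Siu's form of the Bochner–Kodaira formula [Siu82], used for extension by Berndtsson [Ber96]. The differential inequality imposed on our weights is that of [GZ15a], with equality allowed and integrability dropped. The correction step is related to the computations of [Ber09] and to the $\partial\bar\partial$-lemma with estimates of Cao and Păun [CP23, §2].

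Section 2 states the results and what remains open. Section 3 contains the Kähler identities and an existence theorem, Section 4 constructs $\beta$, and Section 5 completes the proofs.

## 2. Statement of the extension results

Throughout, $X$ is an $n$-dimensional Kähler manifold with a smooth psh exhaustion $\rho$, and $X_c=\{\rho<c\}$. Until Theorem 2.12, $(E,h)$ is a holomorphic vector bundle with a smooth hermitian metric. We write $\{\cdot,\cdot\}_h$ for the sesquilinear pairing of $E$-valued forms and put $c_k=\mathrm i^{k^2}$. For $(n,0)$-forms we set $\langle F,F'\rangle_h=c_n\{F,F'\}_h$. Thus $|F|_h^2$ is a measure and needs no metric on $X$.

Let $\psi$ be quasi-psh with neat analytic singularities, that is, locally $\psi=c\log\sum|g_j|^2+C^\infty$ with $g_j$ holomorphic. Put $P=\psi^{-1}(-\infty)$. Let $0=m_0<m_1<\cdots$ be the jumping numbers of the ideals $\mathcal I(m\psi)$, assumed discrete as in [Dem16].

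We fix a log resolution $\mu:\widehat X\to X$. This is a proper modification, biholomorphic over $X\setminus P$, which is a finite composite of blow-ups with smooth centres over each $X_c$, and for which
$$\psi\circ\mu=\sum a_k\log|z_k|^2+C^\infty,\qquad a_k>0,$$
along a simple normal crossing divisor $\Delta=\bigcup\Delta_k$, $\Delta_k=\{z_k=0\}$. One exists over each $X_c$ by [Hir64]; when $X$ is not compact we assume that one is given on $X$. Let $d_k$ be the order of the Jacobian of $\mu$ along $\Delta_k$.

**(2.1) Definition.** *The candidate jumping numbers are the numbers $(d_k+N)/a_k$ with $N\ge1$ an integer. We denote by $m_p^+$ the infimum of those that exceed $m_p$.*

Every positive jumping number is a candidate, so $m_p^+\le m_{p+1}$. If the $a_k$ take finitely many values, for instance if $P$ is compact, then $m_p^+>m_p$. With the obvious resolution, $m_p^+=m_{p+1}$ when $\psi$ has divisorial normal crossing singularities, and when the $g_j$ generate the ideal of a submanifold.

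**(2.2) Definition** ([Dem16, 2.11], in the form used in [ZZ22]). *For $p\ge1$, the restricted multiplier ideal $\mathcal I'=\mathcal I'(m_{p-1}\psi)$ consists of the germs $u$ for which the integral of $|u|^2e^{-m_p\psi}$ over $U\cap\{t<\psi<t+1\}$ stays bounded as $t\to-\infty$, for some neighbourhood $U$.*

Let $f\in H^0(X,K_X\otimes E\otimes\mathcal I'/\mathcal I(m_p\psi))$. An *extension* of $f$ is a section of $K_X\otimes E\otimes\mathcal I'$ that maps to $f$. Gluing local holomorphic lifts $f_j$ by a partition of unity gives a smooth form $\widetilde f$. We define a measure $\nu_f$ by
$$\int\phi\,d\nu_f=\lim_{t\to-\infty}\int_{\{t<\psi<t+1\}}\phi\,|\widetilde f|_h^2\,e^{-m_p\psi},\qquad\phi\in C_c(X).\tag{2.3}$$
The limit exists by Lemma 4.2. In [Dem16] this measure is written $|J^{m_p}f|^2dV[\psi]$. If $\psi$ is log canonical and $p=1$, then $f$ is a section on a reduced subvariety and $\nu_f$ is $|f|^2$ times the Ohsawa measure.

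**(2.4) Theorem (extension with one curvature inequality).** *Let $0<\delta<m_p^+-m_p$, and assume that*
$$\mathrm i\Theta_{E,h}+(m_p+\delta)\,\mathrm i\partial\bar\partial\psi\otimes\mathrm{Id}_E\ge_{\rm Nak}0\quad\text{on }X\setminus P .$$

(a) *The morphism $H^0(X,K_X\otimes E\otimes\mathcal I')\to H^0(X,K_X\otimes E\otimes\mathcal I'/\mathcal I(m_p\psi))$ is surjective.*

(b) *If $f$ has compact support, it has an extension $F$ for which the following limit is finite and satisfies*
$$\lim_{t\to-\infty}\Big(\int_{\{\psi>t\}}|F|_h^2\,e^{-(m_p+\delta)\psi}-\frac{e^{-\delta t}}{\delta}\,\nu_f(X)\Big)\le0.\tag{2.5}$$

(c) *For arbitrary $f$, statement* (b) *holds with $h$ replaced by $he^{-\lambda(\rho)}$, for a suitable convex non decreasing function $\lambda$.*

We prove a more general statement, in which the exponent may vary with $\psi$.

**(2.6) Definition.** *Suppose that $\psi<A\le+\infty$. A profile is a smooth function $w>0$ on $]-\infty,A[$ with $w'<0$ and $0<ww''\le w'^2$. The function $\kappa=-w'/w$ is then positive and non decreasing. The profile has rate $\delta$ if $\kappa=\delta$ near $-\infty$.*

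**(2.7) Theorem.** *Let $w$ be a profile of rate $\delta$, with $0<\delta<m_p^+-m_p$. Assume that*
$$\mathrm i\Theta_{E,h}+\big(m_p+\kappa(\psi)\big)\,\mathrm i\partial\bar\partial\psi\otimes\mathrm{Id}_E\ge_{\rm Nak}0\quad\text{on }X\setminus P.\tag{2.8}$$
*Then the conclusions of Theorem 2.4 hold, with (2.5) replaced by*
$$\lim_{t\to-\infty}\Big(\int_{\{\psi>t\}}w''(\psi)\,|F|_h^2\,e^{-m_p\psi}+w'(t)\,\nu_f(X)\Big)\le0.\tag{2.9}$$

Theorem 2.4 is the case $w(t)=e^{-\delta t}$.

**(2.10) Remarks.** (a) The usual estimate is a limiting case. Assume (1.1) and $\nu_f(X)<\infty$. Let $w$ be a profile with $\kappa\le\delta$, $w'(-\infty)>-\infty$, and $1/w''=O(e^{-\varepsilon t})$ at $-\infty$ for every $\varepsilon>0$. Then $f$ has an extension with
$$\int_Xw''(\psi)|F|_h^2e^{-m_p\psi}\le-w'(-\infty)\,\nu_f(X).$$
This is the optimal form of [Dem16, Theorem 2.12], known from [GZ15a], [ZZ20], [ZZ22]. Section 5 shows how it follows from our argument.

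(b) Suppose that $f$ has compact support, and let $W$ be a neighbourhood of that support. The proof also bounds the ordinary integral $\int_{X\setminus W}w''(\psi)|F|_h^2e^{-m_p\psi}$ by a number that depends only on the data on $W$.

(c) The hypothesis can hold when (1.1) fails for every choice of metrics. Let $Y\in|2M|$ be a smooth curve on a projective surface, with $Y^2<0$, and let $E=3M$. Then $E-\alpha Y$ is flat for $\alpha=3/2$ and is not nef for any other $\alpha$.

**(2.11) Proposition (sharpness).** *Consider smooth hypersurfaces $Y=\{s=0\}$ with $\psi=\log|s|^2$ and $p=1$, so that $m_1=1$ and $m_1^+=2$.*

(a) *For every profile on $\mathbb R$, there is an example in which the bracket in (2.9) is non negative for all $t$ and all extensions.*

(b) *Statement 2.4 (a), which holds for $0<\delta<1$, is false for $\delta=0$ and for each $\delta>1$.*

(c) *Under the hypothesis of Theorem 2.4, there is no estimate $\int_X\gamma(\psi)|F|_h^2e^{-\psi}\le C\,\nu_f(X)$ with a continuous function $\gamma>0$ and a constant $C$ depending only on $\delta$.*

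We turn to singular metrics, where our results are qualitative. Now $E$ is a line bundle and $h$ has arbitrary quasi-psh local weights. We write $\mathcal I_m=\mathcal I(he^{-m\psi})$.

**(2.12) Theorem.** *Let $X$ be compact Kähler, let $\psi$ be any quasi-psh function, and let $0<\eta\le\alpha$. Assume that $\mathrm i\Theta_{E,h}+\alpha\,\mathrm i\partial\bar\partial\psi\ge0$ as a current. Then*
$$H^0(X,K_X\otimes E\otimes\mathcal I_{\alpha-\eta})\to H^0(X,K_X\otimes E\otimes\mathcal I_{\alpha-\eta}/\mathcal I_\alpha)$$
*is surjective in each of the following cases.*

(a) *We have $\mathcal I_{\alpha-\varepsilon}=\mathcal I_{\alpha+\eta}$ for some small $\varepsilon>0$, and either $h$ is smooth or locally $\psi=\sum a_k\log|z_k|^2+C^\infty$.*

(b) *We have $\psi=\log|s|^2$ for a smooth hypersurface $Y=\{s=0\}$, the weights of $h$ are finite and continuous near $Y$, and $1<\alpha=\eta<2$.*

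When the jumping numbers $m_j$ of the family $\mathcal I_m$ are discrete, case (a) gives extension from $\mathcal I_{m_\ell}/\mathcal I_{m_p}$ for any single $\alpha$ with $m_p<\alpha<\frac12(m_{\ell+1}+m_{p+1})$.

**(2.13) Corollary.** *Let $X$ be compact Kähler, $h$ arbitrary, and $\psi$ with neat analytic singularities. Let $m_{p-1}<m_p$ be consecutive jumping numbers of $\mathcal I_m$. There is $\delta_1>0$, depending only on the singularities of $h$ and $\psi$, with the following property. If $\mathrm i\Theta_{E,h}+\alpha\,\mathrm i\partial\bar\partial\psi\ge0$ for one $\alpha\in\,]m_p,m_p+\delta_1[$, then every section of $K_X\otimes E\otimes\mathcal I_{m_{p-1}}/\mathcal I_{m_p}$ lifts to $H^0(X,K_X\otimes E\otimes\mathcal I_{m_{p-1}})$.*

By induction on the number of jumps, this contains [Dem16, Theorem 2.14 (b)].

**(2.14) Question.** Does Theorem 2.4 (a) hold on weakly pseudoconvex manifolds for all $\delta<m_{p+1}-m_p$, and across several jumps at once? Can one take $\delta_1=m_{p+1}-m_p$ in Corollary 2.13? We have not been able to settle either point, and we do not prove (2.5) for singular metrics.

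## 3. Basic identities and estimates

In this section $(G,g)$ is a smooth hermitian holomorphic vector bundle on a complex $n$-manifold $\Omega$. Its Chern connection is $D=D'+\bar\partial$ and its curvature is $\Theta_g$. The function $\psi$ is smooth and real, and functions such as $\theta,w,\kappa$ are evaluated at $\psi$.

### 3.A. An identity for $(n-1,0)$-forms

For smooth $G$-valued $(n-1,0)$-forms $\beta,\gamma$, put $x_\beta=D'\beta$ and $y_\beta=\partial\psi\wedge\beta$. Define the top degree forms
$$e(\beta,\gamma)=c_{n-1}\{\mathrm i\Theta_g\wedge\beta,\gamma\}-c_n\{\bar\partial\beta,\bar\partial\gamma\},\qquad q(\beta,\gamma)=c_{n-1}\,\mathrm i\partial\bar\partial\psi\wedge\{\beta,\gamma\}.$$

**(3.1) Lemma.** *For every smooth real function $\theta$,*
$$\theta\langle x_\beta,x_\gamma\rangle+\theta'\big(\langle x_\beta,y_\gamma\rangle+\langle y_\beta,x_\gamma\rangle\big)+\theta''\langle y_\beta,y_\gamma\rangle=\theta\,e(\beta,\gamma)-\theta'q(\beta,\gamma)-\mathrm ic_{n-1}\,d\{\theta D\beta+\theta'y_\beta,\gamma\}.$$

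*Proof.* For reasons of bidegree,
$$d\{D\beta,\gamma\}=\{\Theta_g\wedge\beta,\gamma\}+(-1)^n\big(\{D'\beta,D'\gamma\}+\{\bar\partial\beta,\bar\partial\gamma\}\big).$$
Multiplying by $(-1)^nc_n=-\mathrm ic_{n-1}$ gives the case $\theta=1$. For $\theta>0$, apply that case to the metric $\theta g$. Its connection is $D+(\theta'/\theta)\,\partial\psi$, and its curvature is
$$\Theta_g-\frac{\theta'}\theta\,\partial\bar\partial\psi-\Big(\frac{\theta''}\theta-\frac{\theta'^2}{\theta^2}\Big)\partial\psi\wedge\bar\partial\psi .$$
Since $c_{n-1}\,\mathrm i\partial\psi\wedge\bar\partial\psi\wedge\{\beta,\gamma\}=\langle y_\beta,y_\gamma\rangle$, the terms in $\theta'^2/\theta$ cancel and the formula follows. It is local and linear in $\theta$, so it holds for all $\theta$. ∎

Given a profile $w$, set
$$\begin{gathered}T\beta=\frac{w'}{w''}\,x_\beta+y_\beta=\frac1{w''}D'(w'\beta),\\ \mathcal E(\beta,\gamma)=\int_\Omega w\,e(\beta,\gamma)-w'q(\beta,\gamma)+\Big(\frac{w'^2}{w''}-w\Big)\langle x_\beta,x_\gamma\rangle .\end{gathered}\tag{3.2}$$
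Neither expression involves a metric on $\Omega$. Lemma 3.1 with $\theta=w$ gives
$$\int_\Omega w''\langle T\beta,T\gamma\rangle=\mathcal E(\beta,\gamma)\qquad\text{if $\gamma$ has compact support.}\tag{3.3}$$

### 3.B. An existence theorem

The next statement does not assume that $T\beta$ is square integrable.

**(3.4) Proposition.** *Let $\widetilde\omega$ be a complete Kähler metric on $\Omega$. Let $w$ be a profile with $\inf\kappa>0$, and assume that $\mathrm i\Theta_g+\kappa\,\mathrm i\partial\bar\partial\psi\otimes\mathrm{Id}\ge_{\rm Nak}0$. Let $\beta$ be smooth, with $\mathcal E(\beta,\beta)$ absolutely convergent and $\bar\partial\beta\in L^2(wg)$. Let $a$ be an $(n,1)$-form with $a,\bar\partial a\in L^2(wg)$. Then there is a holomorphic $G$-valued $n$-form $F$ on $\Omega$ such that*
$$\int_\Omega w''|T\beta-F|^2\le\mathcal E(\beta,\beta)+\int_\Omega w\,|\widetilde\omega\wedge\bar\partial\beta-\bar\partial a|^2\,dV_{\widetilde\omega}.$$

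*Proof.* Subscripts $w$ and $w''$ indicate the weight in a global scalar product. Put $\tau_\gamma=\widetilde\omega\wedge\bar\partial\gamma$. In an orthonormal frame write $\bar\partial\gamma=\sum\sigma_{jk}\,(\partial_j\lrcorner\,dz)\wedge d\bar z_k$, where $dz=dz_1\wedge\cdots\wedge dz_n$. Then
$$-c_n\{\bar\partial\gamma,\bar\partial\gamma\}=\sum_{j,k}\langle\sigma_{jk},\sigma_{kj}\rangle\,dV=\big(|\bar\partial\gamma|^2-|\tau_\gamma|^2\big)dV .$$
Let $Q(\beta,\gamma)=\mathcal E(\beta,\gamma)+(\tau_\beta,\tau_\gamma)_w$. The integrand of $Q(\gamma,\gamma)$ is
$$w|\bar\partial\gamma|^2dV+w\,c_{n-1}\{(\mathrm i\Theta_g+\kappa\,\mathrm i\partial\bar\partial\psi)\wedge\gamma,\gamma\}+\Big(\frac{w'^2}{w''}-w\Big)|x_\gamma|^2\ \ge0 .$$
By Cauchy–Schwarz and (3.3), every smooth compactly supported $\gamma$ satisfies
$$\big|(T\beta,T\gamma)_{w''}+(\tau_\beta,\tau_\gamma)_w\big|^2\le Q(\beta,\beta)\big(\|T\gamma\|^2_{w''}+\|\tau_\gamma\|_w^2\big).$$
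The Riesz theorem gives a pair $(U,W)$ in the $L^2$ closure of the pairs $(T\gamma,\tau_\gamma)$ such that $\|U\|^2_{w''}+\|W\|_w^2\le Q(\beta,\beta)$, and such that $F=T\beta-U$ and $R=\tau_\beta-W$ satisfy
$$(F,T\gamma)_{w''}+(R,\tau_\gamma)_w=0\quad\text{for all such }\gamma.\tag{3.5}$$

To see that $F$ is holomorphic, take adjoints for the metric $g'=|w'|g$. Every $(n,1)$-form can be written $b=\widetilde\omega\wedge\gamma$. We have $\bar\partial b=\tau_\gamma$, and the Kähler identities give $\bar\partial^*b=(\mathrm i/w')D'(w'\gamma)$. So (3.5) says that the current $v=\bar\partial^*(R/\kappa)$ equals $\bar\partial F$ up to a constant of modulus one. Hence $\bar\partial v=0$ and $\bar\partial^*v=0$, and $v$ is smooth.

Since $\inf\kappa>0$, we have $R/\kappa\in L^2(g')$. For a real test function $\zeta$,
$$\|\zeta v\|_{g'}^2=(R/\kappa,\,2\zeta\,\bar\partial\zeta\wedge v)_{g'}\le2\sup|d\zeta|\;\|R/\kappa\|_{g'}\|\zeta v\|_{g'}.$$
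By completeness we can let $\zeta\uparrow1$ with $\sup|d\zeta|\to0$. Thus $v=0$ and $F$ is holomorphic.

Now (3.5) gives $(R,\bar\partial b)_w=0$ for every test form $b$. Therefore $R\perp W$, and by completeness also $R\perp\bar\partial a$. It follows that $\|R\|_w^2=(R,\tau_\beta-\bar\partial a)_w$, so $\|R\|_w\le\|\tau_\beta-\bar\partial a\|_w$. Finally,
$$\|U\|_{w''}^2\le\mathc_{}{\mathcal E}(\beta,\beta)+\|\tau_\beta\|_w^2-\|W\|_w^2=\mathcal E(\beta,\beta)+\|R\|_w^2.\qquad∎$$

## 4. Residues at a jumping number

We work on $\widehat X$ and omit $\mu^*$ from the notation. Put
$$r_k=\max(d_k,\lfloor m_pa_k\rfloor),\qquad b_k=m_pa_k-r_k,\qquad G=E\otimes\mathcal O\Big(-\sum r_k\Delta_k\Big).$$
Let $S$ be the set of indices $k$ for which $m_pa_k$ is an integer larger than $d_k$. Then $b_k=0$ for $k\in S$.

Outside $\Delta$ we identify $G$ with $E$. The metric $g_1=he^{-m_p\psi}$ is locally $\prod|z_k|^{-2b_k}$ times a smooth metric on $G$. Its curvature, and the form $\partial\bar\partial\psi$, extend smoothly from $\widehat X\setminus\Delta$ to $\widehat X$.

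Call a form *regular* if it is smooth on $\widehat X$ as a $G$-valued form. The number $(r_k+1)/a_k$ is a candidate larger than $m_p$. So $b_k+\delta a_k<1$ whenever $\delta<m_p^+-m_p$, and for such $\delta$
$$\text{regular forms are locally square integrable for }e^{-\delta\psi}g_1.\tag{4.1}$$

**(4.2) Lemma.** *Locally on $\widehat X$, each lift of $f$ can be written*
$$f_j=\sigma_0+\sum_{k\in S}\sigma_k/z_k,$$
*where $\sigma_0$ and the $\sigma_k$ are holomorphic sections of $K_{\widehat X}\otimes G$. Two lifts differ by a regular form. The limit (2.3) exists, and it does not change when a form that is locally $L^2$ for $g_1$ is added to $\widetilde f$.*

*Proof.* The form $f_j$ is locally square integrable for $e^{-(m_p-\varepsilon)\psi}$, for every $\varepsilon>0$. Its order along $\Delta_k$, as an $E$-valued form, is therefore at least $\max(d_k,\lfloor(m_p-\varepsilon)a_k\rfloor)$. For small $\varepsilon$ this equals $r_k-1$ if $k\in S$, and $r_k$ otherwise. The same argument with $\varepsilon=0$ shows that the difference of two lifts is regular.

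So $f_j=\sigma/\prod_{k\in S}z_k$ with $\sigma$ holomorphic. Suppose that $\sigma\neq0$ at a general point of $\Delta_k\cap\Delta_l$, with $k\ne l$ in $S$. Then the integrals in Definition 2.2 grow at least like $|t|$, which is excluded. Hence $\sigma$ vanishes on all these intersections, and its Taylor expansion gives the decomposition.

In $|f_j|^2_{g_1}$, all terms are locally integrable except the $|\sigma_k/z_k|^2$. The integrable terms contribute $0$ to (2.3). For the others, integrate first in $z_k$. The integral of $\mathrm i\,dz_k\wedge d\bar z_k/|z_k|^2$ over $\{t<\psi<t+1\}$ is uniformly bounded, and tends to $2\pi/a_k$ for almost all values of the other variables. Dominated convergence gives the limit. The last assertion follows from Cauchy–Schwarz. ∎

**(4.3) Proposition.** *There is a regular $(n-1,0)$-form $\beta$, supported in any prescribed neighbourhood of $\mu^{-1}(\mathrm{Supp}\,f)$, with the following properties.*

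(a) *The forms $\partial\psi\wedge\beta-\widetilde f$ and $D'_{g_1}\beta$ are regular.*

(b) *Locally, $\bar\partial\beta$ is a finite sum of terms $u\wedge(\xi\lrcorner\,\sigma)$. Here $u$ is a smooth $(0,1)$-form, $\sigma$ is a regular $(n,0)$-form, and $\xi$ is a holomorphic vector field tangent to every $\Delta_k$.*

*Proof.* On each chart of Lemma 4.2, set $\beta_j=\sum_{k\in S}a_k^{-1}\,\partial_k\lrcorner\,\sigma_k$. On charts that miss $\mu^{-1}(\mathrm{Supp}\,f)$, take $\beta_j=0$. Then $dz_k\wedge\beta_j$ equals $\sigma_k/a_k$ for $k\in S$, and is zero for the other components of $\Delta$. Since $b_k=0$ for $k\in S$, the form $\beta_j$ satisfies (a) on its chart.

The pull-back of $\beta_j$ to $\Delta_k$ is $a_k^{-1}$ times the residue of $f_j$ if $k\in S$, and zero otherwise. It does not depend on $j$. So $\beta_j-\beta_l$ pulls back to zero on every $\Delta_k$, which means that it is a sum of terms $\xi\lrcorner\,\sigma$ as in (b).

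Put $\beta=\sum\vartheta_j\beta_j$ for a partition of unity $(\vartheta_j)$. Property (a) is preserved, and (b) follows from $\bar\partial\beta=\sum_j\bar\partial\vartheta_j\wedge(\beta_j-\beta_l)$. ∎

## 5. Proof of the extension theorems

Fix $f$ and the form $\beta$ of Proposition 4.3. A *cut-off* is a smooth, non increasing, log-concave function $\chi\ge0$ on $\mathbb R$ with $\{\chi>0\}=\,]-\infty,c[$ for some finite $c$. We apply Section 3 to
$$\Omega=\mu^{-1}(X_c)\setminus\Delta,\qquad g=\chi(\rho)\,g_1 .$$
The factor $\chi(\rho)$ adds a semipositive term to the curvature. We abbreviate $x_\beta$, $y_\beta$, $e(\beta,\beta)$, $q(\beta,\beta)$, $\mathcal E(\beta,\beta)$ to $x,y,e,q,\mathcal E$.

We have $x=D'_{g_1}\beta+(\chi'/\chi)\,\partial\rho\wedge\beta$ and $\Theta_g=\Theta_{g_1}-\partial\bar\partial\log\chi(\rho)$. Hence
$$|x|^2+|e|+|q|\le M_\chi(\rho)\,\Lambda,\qquad M_\chi=\chi+|\chi'|+|\chi''|+\chi'^2/\chi,\tag{5.1}$$
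where $\Lambda$ is a density supported in $\mathrm{Supp}\,\beta$ and independent of $\chi$. By (4.1) and Proposition 4.3, $e^{-\delta\psi}\Lambda$ is locally integrable for $\delta<m_p^+-m_p$. The function $M_\chi$ is bounded on bounded intervals, because a smooth function $\chi\ge0$ satisfies $\chi'^2\le C\chi$ locally.

**(5.2) Lemma.** *Under the hypotheses of Theorem 2.7, $f$ has an extension $F$ on $X_c$ with $\int_\Omega w''|T\beta-F|_g^2\le\mathcal E$.*

*Proof.* Let $\omega$ be a Kähler metric near the closure of $\mu^{-1}(X_c)$, and let $\omega_\Delta$ be a Kähler metric of Poincaré type along $\Delta$. The metric $\widehat\omega=\omega_\Delta-\mathrm i\partial\bar\partial\log(c-\rho)$ is complete on $\Omega$ and satisfies $\widehat\omega\le C(c-\rho)^{-2}\omega_\Delta$. Put $\omega_\varepsilon=\omega+\varepsilon\widehat\omega$ for $0<\varepsilon\le1$.

The vector fields in Proposition 4.3 (b) are bounded for $\omega_\Delta$. So locally, and uniformly in $\varepsilon$,
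$$w\,|\bar\partial\beta|^2_{\omega_\varepsilon,g}\,dV_{\omega_\varepsilon}\le C\,\frac{\chi(\rho)}{(c-\rho)^2}\,e^{-\delta\psi}\sum|\sigma|_{g_1}^2 .$$
The right side is integrable by (4.1).

Take $a=\omega\wedge\beta$. The forms $a$ and $\bar\partial a=\omega\wedge\bar\partial\beta$ are regular, so they lie in $L^2(wg)$ for $\omega$. They also do for $\omega_\varepsilon$, since the $L^2$ norm of an $(n,q)$-form decreases when the metric increases [Dem82]. Proposition 3.4 gives holomorphic forms $F_\varepsilon$ on $\Omega$ with
$$\int_\Omega w''|T\beta-F_\varepsilon|^2\le\mathcal E+\int_\Omega w\,|\varepsilon\widehat\omega\wedge\bar\partial\beta|^2_{\omega_\varepsilon}dV_{\omega_\varepsilon}.$$
The function $|\varepsilon\widehat\omega|_{\omega_\varepsilon}$ is at most $\sqrt n$ and tends to $0$ pointwise, so the last integral tends to $0$. A weak limit of $T\beta-F_\varepsilon$ yields a holomorphic $F$ with the stated bound.

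On $X_c$ the function $w''(\psi)$ has a positive lower bound and $w'/w''$ is bounded. By Proposition 4.3 (a), $F-f_j$ is therefore locally square integrable on $X_c$ for $he^{-m_p\psi}$. It extends holomorphically across $P$, with coefficients in $\mathcal I(m_p\psi)$. ∎

The next lemma converts this bound into (2.9). For $t<A$, let $w_t$ equal $w$ on $[t,A[$ and equal the tangent line of $w$ at $t$ on $]-\infty,t]$. By convexity, $0<w_t\le w$ and $|w_t'|\le|w'|$. Put
$$N=\int\chi(\rho)\,d\nu_f,\qquad\mathcal E_t=\int_\Omega\big(w_te-w_t'q-w_t|x|^2\big)+\int_{\{\psi>t\}}\frac{w'^2}{w''}|x|^2 .$$

**(5.3) Lemma.** *Let $w$ be any profile with $w'^2/w''=O(e^{-\delta t})$ at $-\infty$, where $0<\delta<m_p^+-m_p$. Let $F$ be an extension of $f$ on $X_c$ with $F-y\in L^2(w''g)$. Then*
$$\int_{\{\psi>t\}}w''|F|^2+w'(t)N=\int_{\{\psi>t\}}w''|T\beta-F|^2-\mathcal E_t-2w'(t)\,\mathrm{Re}\int_{\{\psi\le t\}}\langle F-y,x\rangle .\tag{5.4}$$
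*As $t\to-\infty$, the right side tends to $\int_\Omega w''|T\beta-F|^2-\mathcal E$.*

*Proof.* The functions $w$, $|w'|$ and $1/w''$ are all $O(e^{-\delta t})$. By Lemma 4.2, $\int_{\{s<\psi<s+1\}}|y|^2\to N$ as $s\to-\infty$. Hence $y$ and $F$ lie in $L^2(e^{\delta\psi}g)$. Since $x\in L^2(e^{-\delta\psi}g)$, both $\langle y,x\rangle$ and $\langle F,x\rangle$ are integrable.

Let $\zeta$ be smooth, with $0\le\zeta\le1$, equal to $0$ on $]-\infty,-2]$ and to $1$ on $[-1,+\infty[$. For large $R$, put $\theta_R(s)=\zeta(s/R)\,w_t(s)$. On $[-2R,-R]$ we have
$$\theta_R'=O(1),\qquad\theta_R''=O(R^{-1}),\qquad\theta_R'''=O(R^{-2}),\qquad\int_{-2R}^{-R}\theta_R''=w'(t).$$
Splitting this interval into unit intervals shows that $\int_{\{\psi<-R\}}\theta_R''|y|^2\to w'(t)N$.

Integrate Lemma 3.1 with $\theta=\theta_R$ and $\gamma=\beta$. There is no boundary term, because $\chi$ vanishes to infinite order at $c$. The jump of $\theta_R''$ at $t$ is handled by smoothing, since $y=0$ almost everywhere on $\{\psi=t\}$. Letting $R\to\infty$ gives
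$$\int_\Omega w_t|x|^2+2w_t'\,\mathrm{Re}\langle y,x\rangle+w_t''|y|^2=\int_\Omega(w_te-w_t'q)-w'(t)N.\tag{5.5}$$

Next put $\eta_\varepsilon=1-\zeta((\rho-c)/\varepsilon)$. As $F$ is holomorphic, Stokes' formula gives $\int\langle F,D'(\eta_\varepsilon\theta_R'\beta)\rangle=0$. On the support of $\eta_\varepsilon$ we have $F-y\in L^2(g)$, so we can let $R\to\infty$ as before. Then let $\varepsilon\to0$, noting that $\chi(\rho)|d\eta_\varepsilon|^2\to0$ uniformly. The result is
$$\int_\Omega\langle F,\,w_t'x+w_t''y\rangle=-w'(t)N.\tag{5.6}$$

Now expand
$$w''|T\beta-F|^2=w''|F|^2-2\,\mathrm{Re}\langle F,w'x+w''y\rangle+\frac{w'^2}{w''}|x|^2+2w'\,\mathrm{Re}\langle y,x\rangle+w''|y|^2 .$$
Integrating over $\{\psi>t\}$ and substituting (5.5) and (5.6) gives (5.4).

By dominated convergence, $\mathcal E_t\to\mathcal E$. On $\{\psi\le t\}$ we have $|w'(t)|\le|w'(\psi)|$. So the last term of (5.4) is at most
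$$\int_{\{\psi\le t\}}w''|F-y|^2+\frac{w'^2}{w''}|x|^2$$
in absolute value, and this tends to $0$. ∎

**Proof of Theorems 2.4 and 2.7.** Choose a convex non decreasing function $\lambda_0\ge0$ such that $e^{-2\lambda_0(\rho-1)}$ is integrable for $\nu_f$ and for $(|w'|+w'^2/w'')\Lambda$. If $f$ has compact support, take $\beta$ with compact support and $\lambda_0=0$.

Let $\varpi$ be a smooth log-concave probability density, positive exactly on $]-1,1[$. Put
$$\chi_j=\big((e^{-\lambda_0}\mathbf 1_{]-\infty,j]})*\varpi\big)^2,\qquad\chi_\infty=(e^{-\lambda_0}*\varpi)^2=e^{-\lambda}.$$
Convolution preserves log-concavity. So the $\chi_j$ are cut-offs, and $\lambda$ is convex and non decreasing. If $\lambda_0=0$, then $\lambda=0$. Moreover $\chi_j\uparrow\chi_\infty$, with equality on $]-\infty,j-1]$, and $M_{\chi_j}(s)\le Ce^{-2\lambda_0(s-1)}$ uniformly in $j$.

By (5.1) and dominated convergence, the numbers $\mathcal E$ attached to $\chi_j$ converge to the one attached to $\chi_\infty$. Take the extensions given by Lemma 5.2 and pass to a weak limit on compact sets. We obtain a holomorphic $F$ with
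$$\int w''|T\beta-F|_g^2\le\mathcal E\qquad\text{for }g=e^{-\lambda(\rho)}g_1 .$$
As at the end of the proof of Lemma 5.2, $F$ is an extension of $f$, now on all of $X$. This proves (a). It also proves Remark 2.10 (b), because $T\beta=0$ outside the support of $\beta$.

We have $F-y\in L^2(w''g)$. Apply (5.4) to this $F$ and to $\chi_j$, and let $j\to\infty$ with $t$ fixed. The two terms on the left converge monotonically, and the right side converges by domination. So (5.4) holds for $\chi_\infty$. Letting $t\to-\infty$ as in Lemma 5.3, the limit in (2.9) exists and equals
$$\int w''|T\beta-F|^2_g-\mathcal E\le0 .$$
This proves (b) and (c). ∎

**Proof of Remark 2.10 (a).** Fix a cut-off $\chi\le1$ and work over a relatively compact neighbourhood of $\overline{X_c}$, where $m_p^+>m_p$. Put $s=1/\kappa$. Then $1+s'=ww''/w'^2$, so profiles correspond to functions $s>0$ with $-1<s'\le0$. Here $s\to+\infty$ at $-\infty$.

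Replace $s$ by $s_j=\theta_j(s)$, where $\theta_j$ is smooth and concave, equal to the identity on $[0,j]$, and constant on $[j+1,+\infty[$. This defines profiles $w_j$ of rate at most $1/j$, equal to $w$ where $s\le j$. For large $j$ they satisfy (2.8). Since $1+s_j'\ge1+s'$, the functions $w_j'^2/w_j''$ are $O(e^{-\varepsilon t})$, uniformly for $j\ge j(\varepsilon)$. The corresponding numbers $\mathcal E$ therefore converge to that of $w$.

The extensions given by Lemma 5.2 are locally bounded on $X_c\setminus P$, hence on $X_c$ by the maximum principle. Coherent ideals are closed under locally uniform limits, so a subsequence converges to an extension $F$. Fatou's lemma and Lemma 5.3 give $\int w''|F|_g^2\le-w'(-\infty)N$. Let $\chi\uparrow1$ and extract a limit in the same way. ∎

**Proof of Proposition 2.11.** (a) Take $X=\mathbb C$, $h=1$, $\psi=\log|z|^2$ and $f=dz$, so that $\nu_f(X)=2\pi$. The mean value inequality gives
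$$\int_{\{\psi>t\}}w''|F|^2e^{-\psi}\ge2\pi\int_t^{+\infty}w''=-2\pi w'(t).$$

(b) For $\delta=0$, take a point in $\mathbb P^1$ and $E=\mathcal O(1)$.

For $\delta>1$ we use an example of Keel [Kee99, §3]. Let $C$ be a curve of genus at least $2$, let $Y$ be the diagonal of $X=C\times C$, and let $L=\mathrm{pr}_1^*K_C+Y$. The bundle $L$ is nef, big, and trivial on $Y$. By the Nakai criterion, $L-\varepsilon Y$ is ample for $0<\varepsilon<1$. Take an integer $k>\delta-1$ and put $E=kL+2Y$. Then $E-(1+\delta)Y$ is a Kähler class, so the curvature hypothesis holds for some $h$.

If all sections extended from $Y$, Serre duality would make $H^1(X,-kL-2Y)\to H^1(X,-kL-Y)$ surjective. By Kawamata–Viehweg vanishing, this map is $H^0(2Y,-kL)\to H^0(Y,-kL)=\mathbb C$. So $kL$ would be trivial on $2Y$. In local coordinates $(z,z')$, a trivialization reads
$$\big(1+\Gamma(z')(z-z')\big)\Big(\frac{dz}{z-z'}\Big)^k .$$
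A change of coordinate $\phi$ replaces $\Gamma$ by $(\Gamma\circ\phi)\phi'+\frac k2\,\phi''/\phi'$. Thus $2\Gamma/k$ would define a holomorphic connection on $T_C$, which is impossible since $\deg T_C\ne0$.

(c) On $\mathbb C$, take $\psi=\log|z|^2+u$ and $h=e^{(1+\delta)u}$, with $u$ smooth and supported in the unit disc. The curvature hypothesis holds. For $f=dz$, the number $\nu_f(X)=2\pi e^{\delta u(0)}$ can be made arbitrarily small. On the other hand, the integral over $\{1<|z|<2\}$ has a positive lower bound independent of $u$ and $F$. ∎

For singular metrics we use the hard Lefschetz theorem of Demailly, Peternell and Schneider, with Wu's complement.

**(5.7) Theorem** ([DPS01]; [Wu21, Theorems 1 and 2]). *Let $(E,g)$ be a line bundle with psh local weights on a compact Kähler manifold $(X,\omega)$. Every class in $H^1(X,K_X\otimes E\otimes\mathcal I(g))$ is represented in the $L^2$ Dolbeault complex by $\omega\wedge v$, where $v\in H^0(X,\Omega_X^{n-1}\otimes E\otimes\mathcal I(g))$ and $D_g'v=0$ in the sense of currents.*

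The main point below is that $\partial\psi\wedge v$ is more integrable than expected. For analytic singularities, a related observation appears in [CP23, §2].

**Proof of Theorem 2.12.** Write $g=he^{-\alpha\psi}=g_0e^{-\varphi}$, with $g_0$ smooth and $\varphi$ quasi-psh. If $h$ is smooth, take $g_0=h$. Let $\widetilde f$ be glued from local lifts of the given section. By Theorem 5.7,
$$\bar\partial\widetilde f=\omega\wedge v+\bar\partial u_1,\qquad u_1\in L^2(g),\qquad D'_{g_0}v=\partial\varphi\wedge v .$$
The form $F=\widetilde f-u_1$ lies in $L^2(ge^{\eta\psi})$ and satisfies $\bar\partial F=\omega\wedge v$. It is enough to prove that $v=0$.

Fix a smooth non decreasing function $\theta$, equal to $0$ on $]-\infty,0]$ and to $1$ on $[1,+\infty[$. Bounded quasi-psh functions lie in $W^{1,2}$. So $\gamma=\theta(\varphi-t)e^{-\varphi}v$ lies in $W^{1,2}$, and $D'_{g_0}\gamma=\theta'(\varphi-t)e^{-\varphi}\,\partial\varphi\wedge v$. Let $u$ be an $(n,0)$-form with $u,\bar\partial u\in L^2(g_0)$. Integration by parts gives, for $\Phi=\varphi$,
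$$\Big|\int\theta(\Phi-t)\langle\bar\partial u,\omega\wedge v\rangle_g\,dV_\omega\Big|=\Big|\int\theta'(\Phi-t)\langle u,\partial\Phi\wedge v\rangle_g\Big|.\tag{5.8}$$
Take $u=\partial\varphi\wedge v=D'_{g_0}v$. This form is smooth, and $\bar\partial u=\Theta_{g_0}\wedge v$ is $O(|v|)$. Hence, again for $\Phi=\varphi$,
$$\sup_t\int\theta'(\Phi-t)\,|\partial\Phi\wedge v|_g^2<\infty.\tag{5.9}$$
Letting $t\to-\infty$ in (5.8), and using (5.9) and Cauchy–Schwarz, we obtain
$$\int\langle\bar\partial u,\omega\wedge v\rangle_g\,dV_\omega=0\quad\text{whenever }u,\bar\partial u\in L^2(g).\tag{5.10}$$

If $h$ is smooth, we keep $\Phi=\varphi=\alpha\psi$. Otherwise $\psi$ has divisorial singularities, and we take $\Phi=\psi$. In that case (5.10), applied to $\theta(\psi-t)u$, gives (5.8) for all $u$ such that $u$ and $\bar\partial u$ are locally in $L^2(g)$ on $X\setminus P$. The choice $u=\partial\psi\wedge v$ then gives (5.9), because $\partial\bar\partial\psi$ is bounded on $X\setminus P$.

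In both cases, integrating the integral in (5.9) against $e^{\varepsilon t}dt$ shows that
$$\partial\psi\wedge v\in L^2(ge^{\varepsilon\psi})\quad\text{for every }\varepsilon>0.\tag{5.11}$$

*Case* (a). Locally, $\partial\psi\wedge v$ differs by $O(|v|)$ from a meromorphic form. That form is $\alpha^{-1}\partial v$ if $h$ is smooth, and $\sum a_k(dz_k/z_k)\wedge v$ otherwise. By (5.11) it is holomorphic, with coefficients in $\mathcal I_{\alpha-\varepsilon}=\mathcal I_{\alpha+\eta}$. The coefficients of $v$ lie in the same ideal. Hence $\partial\psi\wedge v\in L^2(ge^{-\eta\psi})$, and $\langle F,\partial\psi\wedge v\rangle_g$ is integrable. Take $u=F$ in (5.8) and let $t\to-\infty$. The right side tends to $0$, so $\|\omega\wedge v\|_g=0$.

*Case* (b). Write $h=h_0e^{-\varphi_1}$ with $h_0$ smooth. Choose a tubular neighbourhood of $Y$ on which $\varphi_1$ is continuous. Identify it smoothly with a disc bundle $\pi$ over $Y$, in such a way that $|s|$ is the norm on the fibres. We may assume that $\widetilde f$ is supported there. By (5.10), it is enough to show that $\int\{\bar\partial\widetilde f,v\}_g=0$.

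Near $Y$ we have $\mathcal I_{\alpha-\varepsilon}=\mathcal I_\alpha=(s)$. By (5.11), locally $v=s\,\xi\lrcorner\,dz$ with $\xi$ a holomorphic vector field tangent to $Y$. The equation $D_g'v=0$ then says that $\xi\varphi_1$ equals a smooth function. Integrating along the flow of $\xi$ and using continuity, we see that the same equation holds on $Y$.

Put $\phi=\varphi_1-\varphi_1\circ\pi$. This function is continuous, lies in $W^{1,2}_{\rm loc}$, and vanishes on $Y$. Since $d\pi(\xi)=\xi\circ\pi+O(|s|)$, it satisfies
$$|\xi\phi|\le C|s|\,B,\qquad B=1+|d(\varphi_1|_Y)|\circ\pi .$$
For $H\in C^1(\mathbb R)$ we have, outside $Y$,
$$d\big(H(\phi)\{\widetilde f,v\}_g\big)=H(\phi)\{\bar\partial\widetilde f,v\}_g+(-1)^nH'(\phi)\{\widetilde f,\partial\phi\wedge v\}_g .$$
Both terms are $O(|s|^{2-2\alpha}B)$, which is integrable because $\alpha<2$. Let $I(H)$ be the integral of this form.

If $H$ vanishes near $0$, then $I(H)=0$ by Stokes' formula. As $d\phi=0$ almost everywhere on $\{\phi=0\}$, dominated convergence gives $I(H)=0$ whenever $H(0)=0$. Therefore $I(1)=I(\exp)$. Another application of Stokes' formula gives
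$$|I(\exp)|=\lim_{t\to-\infty}\Big|\int\theta'(\psi-t)\,e^{-\alpha\psi-\varphi_1\circ\pi}\,\{\widetilde f,\partial\psi\wedge v\}_{h_0}\Big| .$$
The last factor is a smooth density that vanishes on $Y$, and the other factors are invariant under rotation of the fibres. The average of that density under rotation is $O(|s|^2)$. The integral is thus $O(e^{(2-\alpha)t})$, and $I(1)=0$. ∎

**Proof of Corollary 2.13.** Pull the data back to $\widehat X$. By strong openness [GZ15b] and compactness, there is $\delta_1\in\,]0,m_p-m_{p-1}]$ such that the multiplier ideals on $\widehat X$ are constant for $m\in[m_p,m_p+2\delta_1]$. Theorem 2.12 (a) applies on $\widehat X$ with $\eta=\delta_1$, and $m_{p-1}<\alpha-\eta<m_p$. Square integrability of $(n,0)$-forms is invariant under $\mu$. So the given section pulls back, extends on $\widehat X$, and the extension descends to $X$. ∎
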